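\documentclass[prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Stable hairy black holes of maximal entropy in Einstein-Born-Infeld-scalar field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze charged scalar hair on spherical and planar anti-de Sitter black holes, with full backreaction and no smallness assumption. The results hold for every Born-Infeld (BI) coupling, including the Maxwell limit, every nonzero scalar charge and every scalar mass above the Breitenlohner-Freedman bound. We prove that a static black hole has a growing radial mode if and only if its mass can be lowered, at second order, at fixed horizon area and charge. This gives the exact instability threshold of BI black holes and shows that hair with a node is always unstable. We then prove that every unstable non-extremal BI black hole, however cold, has a nodeless hairy counterpart with the same mass and charge and a strictly larger horizon. This solution has the largest horizon among all symmetric initial data with that mass and charge, and all of its radial modes of nonzero frequency decay. The set of such solutions is also nonlinearly stable under symmetric perturbations, for as long as the evolution stays smooth.
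\end{abstract}

\maketitle

\section{Introduction}

A charged wave of low frequency is amplified when it scatters off a charged black hole. In anti-de Sitter (AdS) space-time the boundary returns the wave, and the repeated amplification becomes an instability \cite{brito,uchikata}. A second mechanism operates close to extremality, where the effective mass of the scalar field can fall below the Breitenlohner-Freedman (BF) bound of the near horizon geometry. In the AdS/CFT correspondence the resulting condensate describes a superconducting phase \cite{gubser,hhh}.

In both cases the final state is expected to be a static hairy black hole. Such solutions have been constructed perturbatively and numerically \cite{maeda,basu,dias}, and numerical evolutions approach them \cite{murata,bosch}. Their stability has been examined analytically near the critical point \cite{kanno} and numerically in a cavity \cite{dolan}.

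Born-Infeld (BI) electrodynamics \cite{born} is a nonlinear extension of Maxwell theory that also arises in string theory \cite{fradkin}. Rahmani, Honardoost and Sepangi \cite{rhs} studied both instabilities in this theory. They constructed small hairy black holes numerically, found decaying modes for several parameter values at the critical temperature $T_c$, and proposed these solutions as the end point. They left open the fate of a black hole that starts at $T\ll T_c$. A dilatonic model has recently been treated by the same numerical method \cite{ro}.

The closest rigorous results are due to Zheng, for Maxwell theory with a negative scalar mass squared. He constructed growing modes near the threshold, and near extremality for weak scalar charge \cite{zheng1}. He also constructed hairy black holes of small amplitude by bifurcation \cite{zheng2}. For the matter fields on a given background, Yu \cite{yu} showed that a nodeless condensate minimizes the energy at fixed charge and is linearly stable, while nodes make the second variation indefinite. Once gravity is dynamical, we know of no proof of existence far from the threshold, or of radial mode stability there.

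The problem is related to the AdS Penrose inequality. Engelhardt and Horowitz \cite{eh} argued holographically that the area of an apparent horizon is bounded by that of the largest static black hole with the same mass and charge. Symmetric versions are proved under the dominant energy condition, with a bald black hole as reference \cite{folkestad,kunduri}, and the inequality fails for some scalar potentials \cite{folkestad}. For hair supported by a Robin boundary condition, a sharp bound was recently obtained by minimizing the mass at fixed horizon radius and inverting the minimum \cite{robin}. We use the same outline. The difficulty here is that the hair exchanges charge with the black hole, and a minimizing sequence could degenerate to a zero temperature geometry.

Our aim is to prove that the proposed end state exists and is stable throughout the unstable region. Section \ref{setup} sets up the equations, and section \ref{bald} gives the exact instability criterion for BI black holes. In section \ref{hairy} we construct the black holes of least mass; the main new tool is the a priori estimate of Lemma \ref{apriori}. Section \ref{end} proves their stability and contains the main result, Theorem \ref{final}. The construction of growing modes is given in the appendix.

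\section{Setup and field equations\label{setup}}

We use the Lagrangian of \cite{rhs}, with $8\pi G=1$ and unit AdS radius,
\begin{equation}
\mathcal{L}=\frac12(R+6)+\frac1b\left(1-\sqrt{1+\tfrac b2F_{\mu\nu}F^{\mu\nu}}\right)-|(\nabla-iqA)\psi|^2-m^2|\psi|^2 .
\end{equation}
Here $q>0$, $m^2>-9/4$ and $b\ge0$, with $b=0$ understood as the Maxwell limit. We put
\begin{equation}
\Delta=\tfrac32+\sqrt{\tfrac94+m^2},\qquad \eta=\min\left(1,1+\tfrac49m^2\right)>0 .
\end{equation}
All fields and perturbations are spherically symmetric ($k=1$) or plane symmetric ($k=0$). In ingoing coordinates,
\begin{equation}
ds^2=-\sigma^2V\,dv^2+2\sigma\,dv\,dr+r^2d\Omega_k^2,\qquad A=\phi\,dv,\qquad u=rV,\qquad N=\sigma u .
\end{equation}
A dot denotes $\partial_v$ and a prime $\partial_r$. If $\Q$ is the charge inside radius $r$, the BI energy density and the electric field are
\begin{equation}
\rho(r,\Q)=\frac1b\left(\sqrt{1+\frac{b\Q^2}{r^4}}-1\right),\qquad E(r,\Q)=r^2\partial_\Q\rho=\frac{\Q}{\sqrt{r^4+b\Q^2}} .
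\end{equation}
With $W=k+3r^2-r^2(m^2|\psi|^2+\rho)$, the radial Einstein and BI equations are
\begin{equation}\label{radial}
\sigma'=r|\psi'|^2\sigma,\qquad \Q'=2qr^2\im(\bar\psi\psi'),\qquad N'=\sigma W,\qquad \phi'=\sigma E ,
\end{equation}
and the Klein-Gordon equation is
\begin{equation}\label{KG}
2r(r\dot\psi)'=G\equiv-(rN\psi')'+iq\left[(r^2\phi\psi)'+r^2\phi\psi'\right]+m^2r^2\sigma\psi .
\end{equation}
Let $\D=\dot\psi-iq\phi\psi$ and $\Pi=r^2\D+rN\psi'$. The two flux equations are
\begin{equation}\label{flux}
\C_1\equiv\dot\Q+2q\im(\bar\psi\Pi)=0,\qquad \C_2\equiv\sigma\dot u+2\re(\bar\D\Pi)=0 .
\end{equation}
The angular Einstein equation then follows from the Bianchi identity. Equation (\ref{KG}) can be written as $\Pi'=m^2r^2\sigma\psi-r^2(\dot\psi'-iq\phi\psi')$, and (\ref{radial}) gives $(\sigma\dot u)'=\sigma\dot W-2rN\re(\bar\psi'\dot\psi')$. Differentiating $\C_1$ and $\C_2$, one finds that (\ref{radial}) and (\ref{KG}) alone imply
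\begin{equation}\label{bianchi}
\C_1'=0,\qquad \C_2'=-\sigma E\,\C_1 .
\end{equation}

We impose the reflecting (Dirichlet) boundary condition through a function space. Let $H_a$ consist of the locally absolutely continuous functions on $[a,\infty)$ that vanish at infinity and have finite norm
\begin{equation}
\|\psi\|_a^2=\int_a^\infty r^4|\psi'|^2dr .
\end{equation}
These functions obey
\begin{equation}\label{hardy}
3r^3|\psi(r)|^2\le\|\psi\|_r^2,\qquad \frac94\int_a^\infty\sigma r^2|\psi|^2dr\le\int_a^\infty\sigma r^4|\psi'|^2dr
\end{equation}
for any bounded, positive, nondecreasing weight $\sigma$. The first inequality is Cauchy-Schwarz. The second is Hardy's inequality, obtained by expanding $\int\sigma|r^2\psi'+\frac32r\psi|^2\ge0$ and integrating the cross term by parts.

Given $\psi\in H_a$ and a total charge $Q>0$, equations (\ref{radial}) determine the other fields on a slice of constant $v$ once we set
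\begin{equation}\label{bc}
\sigma(\infty)=1,\qquad \Q(\infty)=Q,\qquad N(a)=\phi(a)=0 .
\end{equation}
The surface $r=a$ is then marginally trapped. Since $r^3(1-\sigma)\le\|\psi\|_r^2\to0$, the mass parameter is
\begin{equation}\label{mass}
M_a[\psi]=\lim_{r\to\infty}(kr+r^3-u)=\lim_{r\to\infty}(kr+r^3-N)=ka+a^3+\int_a^\infty(k+3r^2-\sigma W)\,dr .
\end{equation}
Formulas of this type are standard for neutral scalars \cite{hhm,folkestad}.

By a \emph{static black hole} we mean a $v$-independent solution, smooth on $[a,\infty)$, that satisfies (\ref{bc}) and has $\psi\in H_a$, $N>0$ for $r>a$, and temperature $T=N'(a)/4\pi a>0$. The BI black hole has $\psi=0$ and $\sigma=1$, and we mark its quantities with a subscript zero:
\begin{equation}
W_0=k+3r^2-r^2\rho(r,Q),\qquad u_0=\int_a^rW_0\,ds,\qquad \phi_0=\int_a^rE(s,Q)\,ds,\qquad M_0(a,Q)=M_a[0].
\end{equation}
For $b=0$ this gives $V_0=k+r^2-M_0/r+Q^2/2r^2$. We call the pair $(a,Q)$ \emph{non-extremal} if $W_0(a)>0$. Since $W_0$ increases with $r$, this property persists when $a$ is increased. Note that $\partial_aM_0=W_0(a)$.

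\section{Instabilities of BI black holes\label{bald}}

A growing mode is a normalizable perturbation proportional to $e^{-i\omega v}$, smooth at the future horizon, with $\im\omega>0$. Both instabilities are governed by the quadratic form
\begin{equation}\label{I}
I[g]=\int_a^\infty\left[ru_0|g'|^2+\left(m^2r^2-\frac{q^2r^3\phi_0^2}{u_0}\right)|g|^2\right]dr .
\end{equation}

\begin{theorem}\label{threshold}
A non-extremal BI black hole has a growing mode if and only if $I[g]<0$ for some $g\in H_a$.
\end{theorem}

This is the case $\psi=0$ of Theorem \ref{criterion} below. Indeed, the substitution $\chi=e^{i\theta}g$ with $\theta'=qr\phi_0/u_0$ preserves $H_a$ and turns the form (\ref{B}) into $I$.

At fixed $(a,Q)$, raising $b$ lowers $\rho$ and $E$. It therefore raises $u_0$, lowers $\phi_0$ and raises $I$. So a stable black hole remains stable when $b$ is increased at fixed horizon radius and charge, for either horizon topology.

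\subsection{Small black holes and superradiant instability}

Take $k=1$ and a non-extremal family with $a,Q\to0$, $b$ bounded and $q\phi_0(\infty)\to\mu$; the couplings may vary along the family. Since $r^2\rho\le\min(1+3a^2,Q^2/2r^2)$ for $r\ge a$, we have $u_0\to r+r^3$. Since $\phi_0(\infty)-\phi_0(r)\le Q/r$ and $\phi_0(\infty)/Q\to\infty$, we have $q\phi_0\to\mu$. Both limits are locally uniform in $r>0$, so for $g\in C_c^\infty(0,\infty)$,
\begin{equation}
I[g]\to\int_0^\infty r^2\left[(1+r^2)|g'|^2+m^2|g|^2-\frac{\mu^2|g|^2}{1+r^2}\right]dr .
\end{equation}
For the lowest AdS mode, $g=(1+r^2)^{-\Delta/2}$, the right side is a positive multiple of $\Delta^2-\mu^2$. Cutting this function off near $0$ and $\infty$ changes the value arbitrarily little. Thus the condition $\mu>\Delta$, known from matched expansions \cite{uchikata,rhs}, rigorously implies a growing mode far enough along the family.

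\subsection{Near extremal black holes and scalar condensation}

Suppose that $W_0(r_e)=0$ for some $r_e>0$, and put $\ell^2=2r_e/W_0'(r_e)$ and $E_e=E(r_e,Q)$. For $a=r_e$ and $g=g_1((r-r_e)/\epsilon)$ with $g_1\in C_c^\infty(0,\infty)$,
\begin{equation}
\lim_{\epsilon\to0}\frac{I[g]}{\epsilon}=\frac{r_e^2}{\ell^2}\int_0^\infty\left[x^2|g_1'|^2+(m^2\ell^2-q^2E_e^2\ell^4)|g_1|^2\right]dx .
\end{equation}
The infimum of $\int x^2|g_1'|^2/\int|g_1|^2$ is $1/4$. Hence $I[g]<0$ for some such $g$ whenever the AdS$_2$ BF bound \cite{hhh} is violated,
\begin{equation}
m^2\ell^2-q^2E_e^2\ell^4<-\tfrac14 .
\end{equation}
By continuity the same $g$ works for all $a$ slightly above $r_e$, so all these black holes have growing modes. For $b=0$ this settles the near extremal problem at fixed scalar charge that was left open in \cite{zheng1}.

\section{Hairy black hole solutions of least mass\label{hairy}}

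Throughout this section $(a,Q)$ is non-extremal and $\tau=(r^3-a^3)/3$. We call $\psi\in H_a$ \emph{admissible} if $u\ge0$ on $[a,\infty)$, so that no symmetric surface outside $r=a$ is trapped. Define
\begin{equation}
\M(a,Q)=\inf\{M_a[\psi]:\ \psi\text{ admissible}\}.
\end{equation}

\subsection{The mass functional at nonlinear level}

By (\ref{hardy}), $\log\sigma$ is a bounded quadratic map from $H_a$ to $L^\infty\cap L^1(r^2dr)$, and $\Q-Q$ is a bounded quadratic map to $L^\infty$. It follows that $M_a$ is a smooth function on $H_a$. Under a variation $\delta\psi=\zeta$,
\begin{equation}\label{variations}
\delta\sigma=-2\sigma\int_r^\infty s\re(\bar\psi'\zeta')\,ds,\qquad
\delta\Q=-2q\int_r^\infty s^2\im(\bar\zeta\psi'+\bar\psi\zeta')\,ds,\qquad
\delta W=-2m^2r^2\re(\bar\psi\zeta)-E\,\delta\Q .
\end{equation}
We insert these in (\ref{mass}) and integrate by parts, using $\sigma W=N'$ and $\sigma E=\phi'$. The result is
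\begin{equation}\label{first}
\delta M_a=2\re\int_a^\infty\left[\bar\zeta'\left(rN\psi'-iqr^2\phi\psi\right)+\bar\zeta\left(m^2r^2\sigma\psi+iqr^2\phi\psi'\right)\right]dr .
\end{equation}
This is the weak form of $2\re\int\bar\zeta G\,dr$. Static black holes are therefore critical points of the mass, as in the general analysis of Sudarsky and Wald \cite{sw}.

We need two more properties. First, $M_a[\psi]=M_R[\psi]-N(R)$ for every $R\ge a$. In $M_R$ we integrate the term $3r^2(1-\sigma)$ by parts and use (\ref{hardy}) and $\rho\ge0$. This gives
\begin{equation}\label{lower}
M_a[\psi]\ge kR+\sigma(R)R^3-N(R)+\eta\int_R^\infty\sigma r^4|\psi'|^2dr .
\end{equation}
The integral equals $\int_R^\infty r^3\sigma'\,dr\ge R^3(1-\sigma(R))$, so the choice $R=a$ gives $M_a\ge\eta a^3$. Note that (\ref{lower}) does not bound $\|\psi\|_a$, because $\sigma$ may be arbitrarily small.

Second, $N/\tau$ is the mean of $\sigma W/r^2$ over $[a,r]$ with weight $r^2$. On bounded subsets of $H_a$, the function $\sigma W/r^2$ is bounded and uniformly continuous in $(\psi,r,Q)$. Hence an inequality
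\begin{equation}\label{strict}
N\ge c\tau,\qquad c>0,
\end{equation}
survives small changes of $\psi$, $a$ and $Q$, with $c/2$ in place of $c$, uniformly on bounded sets. When $a$ is lowered, $\psi$ is continued inward as a constant.

\subsection{A priori estimate}

We introduce two operations on the data, neither of which raises the mass.

\emph{Rearranging the charge.} Let $\psi$ be admissible and put $\tilde\Q(r)=\inf_{s\ge r}|\Q(s)|$. This function is absolutely continuous, tends to $Q$, and obeys $0\le\tilde\Q\le\min(|\Q|,Q)$. Almost everywhere its derivative is either $0$ or $\Q'$. On each interval where $\psi\ne0$ define
\begin{equation}
\tilde\psi=e^{i\beta}\psi,\qquad \beta'=\frac{\tilde\Q'-\Q'}{2qr^2|\psi|^2},
\end{equation}
and put $\tilde\psi=0$ elsewhere. At almost every point this either keeps or removes the phase gradient of $\psi$, so
\begin{equation}\label{pyth}
|\tilde\psi'|^2=|\psi'|^2-|\psi|^2\beta'^2 .
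\end{equation}
Thus $\tilde\psi\in H_a$, its charge function is $\tilde\Q$, and $\tilde W\ge W$. From $u'=W-r|\psi'|^2u$ we obtain
\begin{equation}\label{rearr}
\tilde\sigma(\tilde u-u)(r)=\int_a^r\tilde\sigma\left[\tilde W-W+su|\psi|^2\beta'^2\right]ds .
\end{equation}
The integrand is nonnegative, and the left side tends to $M_a[\psi]-M_a[\tilde\psi]$. So $\tilde\psi$ is admissible and its mass is no larger.

\emph{Freezing the inner region.} For $\psi\in H_a$ define
\begin{equation}
\Theta(s,r)=\rho(s,Q)-\rho(s,\Q(r))-m^2|\psi(r)|^2,\qquad U(r)=u_0(r)+\int_a^rs^2\Theta(s,r)\,ds,\qquad \Gamma=\sigma(U-u).
\end{equation}
Here $U(r)$ is the value that $u(r)$ would take if $\psi$ were replaced by the constant $\psi(r)$ on $[a,r]$. The function $\Gamma$ is continuous on $[a,\infty]$, with $\Gamma(a)=0$ and $\Gamma(\infty)=M_a[\psi]-M_0$.

Let $s_*\in[a,\infty]$ maximize $\Gamma$, and set $\hat\psi(r)=\psi(\max(r,s_*))$. For $r\le s_*$ we have $\hat\Gamma=0$. For $r\ge s_*$ the functions $\sigma$, $\Q$ and $U$ are unchanged, while
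\begin{equation}\label{freeze}
\hat N=N+\Gamma(s_*),\qquad \hat\Gamma=\Gamma-\Gamma(s_*)\le0 .
\end{equation}
The mass drops by $\Gamma(s_*)\ge0$.

We call $\psi$ \emph{reduced} if $|\Q|\le Q$ and $u\ge U$ everywhere. Applied in turn, the two operations take any admissible $\psi$ to a reduced one.

\begin{lemma}\label{apriori}
Every reduced $\psi$ satisfies $u\ge u_0$, $\Theta(a,a)\ge0$, $\|\psi\|_a\le C$ and $N\ge c\tau$. The positive constants $c$ and $C$ can be chosen locally uniformly in $(a,Q)$.
\end{lemma}

\begin{proof}
Since $\partial_\Q\rho=E/r^2$ decreases with $r$ for $\Q>0$, the condition $|\Q|\le Q$ makes $\Theta(s,r)$ nonincreasing in $s$. Therefore
\begin{equation}
u-u_0\ge U-u_0\ge\tau\,\Theta(r,r)=\frac{\tau}{r^2}(W-W_0).
\end{equation}
The function $z=\sigma(u-u_0)$ obeys $z'=\sigma(W-W_0)-\sigma'u_0$, and so
\begin{equation}\label{key}
\left(\frac z\tau\right)'\le-\frac{u_0}{\tau}\,\sigma'\le-c_0\sigma',\qquad c_0=\inf_{r\ge a}\frac{W_0}{r^2}>0 .
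\end{equation}
At infinity $z$ has the finite limit $M_0-M_a[\psi]$, so $z/\tau\to0$. Integrating (\ref{key}) inward gives $z/\tau\ge c_0(1-\sigma)$. Hence $u\ge u_0$ and $M_a[\psi]\le M_0$. Letting $r\to a$ and writing $y=-\log\sigma(a)=\int_a^\infty r|\psi'|^2dr$, we also find
\begin{equation}\label{horizonbound}
c_0(e^y-1)\le\Theta(a,a)\le\rho(a,Q)+|m^2|\,|\psi(a)|^2 .
\end{equation}

By (\ref{lower}), $\int_a^\infty\sigma r^4|\psi'|^2dr\le M_0/\eta$. Fix $R>a$ with $R^3\ge2M_0/\eta$. Then $\sigma(R)\ge1/2$, so $\|\psi\|_R^2\le R^3$ and $|\psi(R)|\le1$. Cauchy-Schwarz on $[a,R]$ gives $|\psi(a)|\le1+\sqrt{y\log(R/a)}$. The right side of (\ref{horizonbound}) thus grows at most linearly in $y$, which bounds $y$. Finally $\|\psi\|_a^2\le e^yM_0/\eta$ and $N\ge e^{-y}c_0\tau$.
\end{proof}

\subsection{Existence of the solutions}

\begin{lemma}\label{lsc}
Let $\psi_n\rightharpoonup\psi$ weakly in $H_a$, with $N_n\ge c\tau$. Then $N\ge c\tau$ and $M_a[\psi]\le\liminf M_a[\psi_n]$. If $M_a[\psi_n]\to M_a[\psi]$, then $\|\psi_n-\psi\|_{a'}\to0$ for every $a'>a$.
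\end{lemma}

\begin{proof}
It suffices to argue along subsequences. We may assume that $M_a[\psi_n]$ converges and, by Helly's selection theorem, that $\sigma_n\to\sigma_*>0$ pointwise. Weak lower semicontinuity of $\int r|\psi'|^2$ on each interval shows that $\gamma=\sigma/\sigma_*$ is nonincreasing and $\gamma\ge1$.

Both $\psi_n$ and $\Q_n$ converge pointwise and boundedly; for $\Q_n$ we use that the charge beyond radius $R$ is $O(1/R)$ uniformly in $n$. Hence $N_n\to N_*=\int_a^r\sigma_*W\,ds\ge c\tau$. Since $\gamma-1$ is nonnegative and nonincreasing, an integration by parts gives
\begin{equation}
N(R)-N_*(R)=\int_a^R(\gamma-1)\,dN_*\ge c\int_a^R(\gamma-1)r^2dr .
\end{equation}
In particular $N\ge c\tau$.

Next, $\int r^2(1-\sigma_n)\,dr\le\|\psi_n\|_a^2/3$. Fatou's lemma and the monotonicity of $\sigma_*$ then give $R^3(1-\sigma_*(R))\to0$. We apply (\ref{lower}) to $\psi_n$, and let first $n$ and then $R$ tend to infinity:
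\begin{equation}
\lim_nM_a[\psi_n]-M_a[\psi]\ge c\int_a^\infty(\gamma-1)r^2dr+\eta\lim_{R\to\infty}\limsup_n\|\psi_n\|_R^2\ge0 .
\end{equation}
If the left side vanishes, then $\gamma=1$ on $(a,\infty)$. So $\psi_n'$ converges to $\psi'$ weakly and with converging norms in $L^2([a',\infty),r\,dr)$, hence strongly. The tails $\|\psi_n\|_R$ are uniformly small, which proves the last claim.
\end{proof}

\begin{theorem}\label{min}
For every non-extremal pair $(a,Q)$ the infimum $\M(a,Q)$ is attained. Every minimizer is a static black hole with $V\ge V_0$, and is a local minimum of $M_a$ on $H_a$. The function $\M$ is continuous, and it is strictly increasing and unbounded in $a$.
\end{theorem}

\begin{proof}
\emph{Existence.} Take a minimizing sequence of reduced data. By Lemma \ref{apriori} a subsequence converges weakly, and by Lemma \ref{lsc} the limit is a minimizer.

Every minimizer is reduced. Indeed, rearranging cannot lower its mass, so (\ref{rearr}) gives $|\Q|=\tilde\Q\le Q$. Freezing then yields reduced, hence admissible, data, so $\max\Gamma=0$. A minimizer therefore satisfies (\ref{strict}), and all nearby data are admissible. It is a local minimum, and (\ref{first}) vanishes for all $\zeta\in H_a$.

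\emph{Regularity.} Since $\zeta(a)$ is arbitrary, the vanishing of (\ref{first}) means that
\begin{equation}
rN\psi'=2iqr^2\phi\psi+\int_a^r\left[m^2s^2\sigma-iq(s^2\phi)'\right]\psi\,ds .
\end{equation}
Suppose that $\psi$ is $C^j$ on $[a,\infty)$, which is true for $j=0$. Then $\sigma$ and $\Q$ are $C^j$. So are $N$, $\phi$ and the last integral after division by $r-a$, because they become means of $C^j$ functions. As $N/(r-a)>0$, it follows that $\psi\in C^{j+1}$. All fields are thus smooth, and $G=0$. Regarded as independent of $v$, they have $\Pi(a)=0$, so $\C_1=\C_2=0$ at $r=a$. By (\ref{bianchi}) the flux equations hold everywhere.

\emph{Properties of $\M$.} By (\ref{strict}), a minimizer at $(a,Q)$ is admissible for nearby parameters. The derivatives $\partial_aM_a=\sigma(a)W(a)$ and $\partial_QM_a=\phi(\infty)$ are bounded on bounded sets. All constants are locally uniform, so $\M$ is locally Lipschitz.

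Now let $a<a'$, and continue a minimizer at $a'$ inward as a constant. On $[a,a']$ we have $W-W_0=r^2\Theta(r,a')\ge r^2\Theta(a',a')\ge0$. The continuation is therefore admissible, and its mass is $\M(a',Q)-\int_a^{a'}\sigma W\,dr<\M(a',Q)$. Finally, $\M\ge\eta a^3$.
\end{proof}

To recover the usual form of a static black hole, put $dt=dv-dr/(\sigma V)$, $h=\sigma^2$ and $\psi=e^{i\theta}f$ with $\theta'=qr\phi/N$. The metric becomes $-Vh\,dt^2+dr^2/V+r^2d\Omega_k^2$, and $f$ is the scalar field in the gauge $A=\phi\,dt$. The equations $G=0$ and $\C_1=0$ give
\begin{equation}\label{static}
(rNf')'=\left(m^2r^2\sigma-\frac{q^2r^3\phi^2}{N}\right)f,\qquad \Q'=\frac{2q^2r^3\phi|f|^2}{N}.
\end{equation}
With (\ref{radial}), this is the system integrated numerically in \cite{rhs}.

By Gronwall's inequality a regular solution of the first equation is fixed by $f(a)$. For a hairy solution we may therefore take $f$ real with $f(a)>0$. At infinity the coefficients approach those of pure AdS at a power rate, and the branch $r^{\Delta-3}$ is not in $H_a$. Hence $f\sim f_\infty r^{-\Delta}$ with a nonzero condensate $f_\infty$.

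We note for later use that a hairy $\psi$ is not constant on any interval $[a,s]$. If it were, (\ref{static}) would give $\phi=\Q=0$ there. Uniqueness for the equations of $(\phi,\Q)$ would then give $Q=0$.

\section{End point of the instability and stability analysis\label{end}}

\subsection{Perturbation equations}

Fix any static black hole, with or without hair. Write $M_a[\psi+t\chi]=M_a[\psi]+t^2B(\chi,\chi)+O(t^3)$. Expanding (\ref{mass}) and integrating by parts as before gives
\begin{equation}\label{B}
B(\chi,\chi)=\int_a^\infty\left[rN|\chi'|^2+m^2r^2\sigma|\chi|^2-2qr^2\phi\im(\bar\chi\chi')+\frac\sigma2\,\partial_\Q E\,(\delta\Q)^2-\delta\sigma\,\delta W-\frac{W}{2\sigma}(\delta\sigma)^2\right]dr ,
\end{equation}
where the variations are those of (\ref{variations}) with $\zeta=\chi$. The form $B$ plays the role of the canonical energy of Hollands and Wald \cite{hw}, which Keir extended to charged black holes \cite{keir}. The link between its sign, the horizon flux and the local Penrose inequality is due to them. In vacuum gravity, Prabhu and Wald \cite{pw} obtained exponential growth from a class of perturbations with negative energy. In the present system we obtain an exact equivalence with mode instability.

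We regard $\psi$ as a vector in $\mathbb{R}^2$ and write $J$ for the rotation that represents multiplication by $i$. We then complexify, and extend $B$ to a Hermitian form that is linear in its first argument.

A \emph{mode} is a solution of the linearization of (\ref{radial})--(\ref{flux}) that is smooth on $[a,\infty)$ and proportional to $e^{\lambda v}$, with $\lambda=-i\omega\ne0$. Its scalar part is $e^{\lambda v}X(r)$, where $X\in H_a$ is nonzero and takes values in $\mathbb{C}^2$. We fix the residual gauge freedom by $\delta\sigma(\infty)=0$ and $\delta\phi(a)=0$.

The flux equations reduce to boundary conditions. The variation of $\im(\bar\psi\Pi)$ is integrable against $dr/r$, by (\ref{hardy}) and the boundedness of $\delta N$ and $\delta\phi$. So $\delta\C_1\to\lambda\,\delta\Q(\infty)$ along some sequence $r\to\infty$. At the horizon the background has $\D=\Pi=0$, so
\begin{equation}\label{horizonflux}
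\delta\C_1(a)=\lambda\left[\delta\Q+2qa^2J\psi\cdot X\right]_{r=a}+2qa\,(J\psi\cdot\psi')(a)\,\delta N(a),\qquad \delta\C_2(a)=\lambda\,\delta N(a).
\end{equation}
By (\ref{bianchi}), the linearized flux equations are therefore equivalent to $\delta\Q(\infty)=\delta N(a)=0$. Together with the gauge conditions, this is the linearization of (\ref{bc}).

Since (\ref{first}) holds for every $\psi$, the form $B(X,Z)$ is the weak form of $\int\bar Z\cdot\delta G\,dr$. The whole coupled system thus becomes
\begin{equation}\label{pencil}
B(X,Z)=\lambda S(X,Z)\quad\text{for all }Z\in H_a,\qquad S(X,Z)=2\int_a^\infty r\bar Z\cdot(rX)'\,dr .
\end{equation}
The form $S$ is bounded on $H_a$, and $\re S(X,X)=-a^2|X(a)|^2$. Taking $Z=X$ and multiplying by $\bar\lambda$ gives
\begin{equation}\label{balance}
(\im\omega)\,B(X,X)=-|\omega|^2a^2|X(a)|^2 .
\end{equation}

\subsection{Horizon conditions and mode stability}

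Let $\langle\cdot,\cdot\rangle$ be the inner product of $H_a$. The parameter $\epsilon$ in the next lemma is needed only in the appendix.

\begin{lemma}\label{horizon}
Let $\re\lambda\ge0$ and $\epsilon\ge0$, and let $X\in H_a$ satisfy $B(X,Z)+\epsilon\langle X,Z\rangle=\lambda S(X,Z)$ for all $Z\in H_a$. Then on bounded intervals
\begin{equation}\label{redshift}
|X'(r)|\le\frac{C}{r-a}\int_a^rY\,ds,\qquad Y=|X|+|\delta\sigma|+|\delta\Q| ,
\end{equation}
where $C$ is independent of $\epsilon$ and uniform for bounded $\lambda$. If $\epsilon=0$, then $X$ is smooth on $[a,\infty)$, and the conditions $X(a)=0$, $\delta\Q(a)=0$ imply $X\equiv0$.
\end{lemma}

\begin{proof}
Put $P=(rN+\epsilon r^4)X'$. The value $Z(a)$ is arbitrary, and $\phi$, $\delta\phi$ and $\delta N$ vanish at $a$. So the weak equation says that $P$ is locally absolutely continuous and
\begin{equation}\label{P}
P'=\frac{2r^2(q\phi J-\lambda)}{rN+\epsilon r^4}\,P+\mathcal{F},\qquad P(a)=0 .
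\end{equation}
After $\delta N'$ and $\delta\phi'$ are eliminated by (\ref{radial}), $\mathcal{F}$ is a linear combination of $X,\delta\sigma,\delta\Q,\delta N,\delta\phi$ with smooth coefficients. Since $J$ is skew and $\re\lambda\ge0$, we have $|P|'\le|\mathcal{F}|$. Also $|\delta N|+|\delta\phi|\le C\int_a^rY$. This proves (\ref{redshift}).

Let $\epsilon=0$ and $x=r-a$. Equation (\ref{P}) takes the form $P'+\alpha P/x=\tilde{\mathcal{F}}$ with $\alpha=2\lambda a/N'(a)$, where $\tilde{\mathcal{F}}-\mathcal{F}$ is a smooth matrix times $P$. As $\re\alpha\ge0$ and $P$ vanishes at $x=0$,
\begin{equation}
P(x)=x\int_0^1t^\alpha\tilde{\mathcal{F}}(tx)\,dt .
\end{equation}
If all the unknowns are $C^j$, then so is $P/x$, and the differential equations make them $C^{j+1}$. Hence they are smooth.

Finally, let $X(a)=0$ and $\delta\Q(a)=0$. Equations (\ref{radial}) and $G=0$ are invariant under a common rescaling of $(\sigma,N,\phi)$. We may therefore subtract a multiple of $(\sigma,N,\phi)$ from $(\delta\sigma,\delta N,\delta\phi)$ so that $\delta\sigma(a)=0$, without changing $X$ or the differential equations. Then $Y(a)=0$, and (\ref{redshift}) gives $Y'\le C(Y+|X'|)\le C\sup_{[a,r]}Y$. Gronwall's inequality yields $Y\equiv0$.
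\end{proof}

In particular, for $\re\lambda\ge0$ and $\lambda\neq0$ the modes are exactly the nonzero solutions of (\ref{pencil}).

\begin{theorem}\label{criterion}
A static black hole has no mode with real $\omega\ne0$. It has a growing mode if and only if $B$ takes a negative value on $H_a$.
\end{theorem}

\begin{proof}
Consider a mode with $\im\omega\ge0$. If $X(a)=0$, then (\ref{horizonflux}) gives $\delta\Q(a)=0$, and Lemma \ref{horizon} gives $X\equiv0$. So $X(a)\ne0$, and (\ref{balance}) forces $\im\omega>0$ and $B(X,X)<0$. The converse is proved in Appendix \ref{app}.
\end{proof}

\begin{corollary}\label{nodes}
A hairy black hole whose scalar field vanishes at a finite radius has a growing mode.
\end{corollary}

\begin{proof}
Let $\psi(s)=0$. By uniqueness for (\ref{static}), $s>a$ and $\psi'(s)\ne0$. Rotating $\psi$ by a constant phase on $[a,s]$ alone leaves the mass unchanged. Since $\psi$ is a critical point, $B(\chi,\chi)=0$ for the function $\chi$ that equals $J\psi$ on $[a,s]$ and vanishes outside. If $B$ were nonnegative, $\chi$ would lie in its kernel and would be smooth by Lemma \ref{horizon}. But $\chi'$ jumps at $s$. So $B$ takes a negative value.
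\end{proof}

\subsection{The state of maximal entropy}

\begin{theorem}\label{final}
Suppose that a non-extremal BI black hole of horizon radius $r_0$, charge $Q_*$ and mass $M_*$ has a growing mode. Then there is a unique $r_1>r_0$ with $\M(r_1,Q_*)=M_*$. The set $\mathcal{G}$ of minimizers at $(r_1,Q_*)$ is nonempty, and the following hold.
\begin{enumerate}
\item Every element of $\mathcal{G}$ is a static black hole of mass $M_*$, charge $Q_*$ and positive temperature, whose scalar field vanishes nowhere on $[r_1,\infty)$.
\item Every mode of such a black hole has $\im\omega<0$.
\item All admissible data of mass $M_*$ and charge $Q_*$ have horizon radius $a\le r_1$, with equality only for the elements of $\mathcal{G}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{criterion} there is a $\chi$ with $B(\chi,\chi)<0$ on the BI background. For small $t\ne0$ the data $t\chi$ are admissible, by (\ref{strict}), and have mass below $M_*$. Thus $\M(r_0,Q_*)<M_*$. Theorem \ref{min} now gives $r_1$, the static black holes in $\mathcal{G}$, and the third statement.

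These black holes have hair, because $M_0(r_1,Q_*)>M_0(r_0,Q_*)=M_*$. They are local minima of the mass, so $B\ge0$ on them. Theorem \ref{criterion} gives the second statement, and Corollary \ref{nodes} excludes zeros of $\psi$.
\end{proof}

\subsection{Nonlinear stability}

Consider a smooth solution of (\ref{radial})--(\ref{flux}) on a region $0\le v<v_*\le\infty$, $r\ge r_{\rm in}$. Assume that, locally uniformly in $v$, $\sigma\to1$, $\phi$ is bounded, and $\psi$, $\dot\psi$ and $r\psi'$ are $O(r^{-\Delta})$. The fluxes in (\ref{flux}) are then $O(r^{3-2\Delta})$, so the mass $M$ and the charge $Q$ are conserved.

Assume also that $u(0,\cdot)$ has a zero, and let $a(v)$ be the largest zero of $u(v,\cdot)$. The second flux equation gives $\dot u\le-2ru\re(\bar\D\psi')$, so the condition $u\le0$ persists at fixed $r$. Hence $a(v)$ exists and is nondecreasing. Each slice is admissible outside $a(v)$. If $(a(0),Q)$ is non-extremal, we therefore have
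\begin{equation}\label{squeeze}
a(v)\ge a(0),\qquad \M(a(v),Q)\le M .
\end{equation}
For the data $t\chi$ in the last proof, this confines the horizon to $r_0\le a(v)<r_1$. It also excludes a return to a bald black hole, since those with radius at least $r_0$ are too heavy. Near $\mathcal{G}$ we can say more, by adapting the compactness argument of Cazenave and Lions \cite{cl}.

\begin{theorem}\label{orbital}
In the setting of Theorem \ref{final}, for every $\epsilon>0$ there is a $\delta>0$ with the following property. If a solution as above has $|a(0)-r_1|+|M-M_*|+|Q-Q_*|<\delta$, then for all $v<v_*$,
\begin{equation}\label{close}
|a(v)-r_1|<\epsilon,\qquad \inf_{\psi_*\in\mathcal{G}}\|\psi(v,\cdot)-\psi_*\|_{r_1+\epsilon}<\epsilon .
\end{equation}
\end{theorem}

\begin{proof}
Otherwise there is a sequence of solutions with $\delta\to0$, each containing a slice $(\psi_n,a_n)$ that violates (\ref{close}). By (\ref{squeeze}) and the continuity and strict monotonicity of $\M$, we have $a_n\to r_1$.

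Rearrange $\psi_n$ to $\tilde\psi_n=e^{i\beta_n}\psi_n$, and freeze the result at $s_n$ to obtain reduced data $\hat\psi_n$. The total loss of mass is at most $M_n-\M(a_n,Q_n)$, which tends to zero. By Lemma \ref{apriori} and (\ref{strict}), the $\hat\psi_n$ form a bounded minimizing sequence for $(r_1,Q_*)$ to which Lemma \ref{lsc} applies. A subsequence therefore converges to some $\psi_*\in\mathcal{G}$ in $H_{a'}$, for every $a'>r_1$. Since $\psi_*$ is not constant near $r_1$, we have $s_n\to r_1$.

Take $a'=r_1+\epsilon$. For large $n$ and $r\ge a'$ we have $\tilde\psi_n=\hat\psi_n$. By (\ref{rearr}) and (\ref{freeze}), $\tilde\sigma_nu_n\ge\hat N_n-o(1)\ge c'r^3$ there, with $c'>0$. Using (\ref{rearr}) once more,
\begin{equation}
c'\int_{a'}^\infty r^4|\psi_n|^2\beta_n'^2\,dr\le M_n-\M(a_n,Q_n)\to0 .
\end{equation}
Equation (\ref{pyth}) now gives $\|\psi_n\|_{a'}\to\|\psi_*\|_{a'}$. As $\psi_*$ has no zeros, a subsequence of $e^{i\beta_n}$ converges locally uniformly to a constant $e^{i\beta}$. So $\psi_n$ converges to $e^{-i\beta}\psi_*\in\mathcal{G}$ weakly and with converging norms in $H_{a'}$, hence strongly. This is a contradiction.
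\end{proof}

\section{Discussion and conclusions}

The stable hairy end state proposed in \cite{rhs} was supported there by numerical examples of small black holes at $T_c$. We have proved that a stable hairy black hole with the right mass and charge exists for every unstable non-extremal BI black hole, whatever its size and however far below $T_c$ it lies. The same construction covers the superradiant and the near horizon instability. At fixed mass and charge the hairy solution has strictly more entropy than the bald one, and it saturates the Penrose inequality of \cite{eh} within the symmetry class.

In the Maxwell limit, Theorem \ref{threshold} replaces the local constructions of \cite{zheng1} by an exact criterion for Dirichlet boundary conditions. Theorem \ref{final} removes the small amplitude restriction of \cite{zheng2}, allows $m^2\ge0$, and adds stability. Corollary \ref{nodes} proves the instability of excited hair expected in \cite{rhs}.

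Several questions remain open. We have not proved that a perturbed BI black hole converges to $\mathcal{G}$, as the simulations of \cite{murata,bosch} suggest for $b=0$. Theorem \ref{orbital} controls a smooth solution while it exists and does not establish global existence. We have not shown that the minimizer is unique up to phase, or that every nodeless solution is a minimizer. Perturbations that break the symmetry are not treated.

\appendix

\section{Construction of a growing mode\label{app}}

Suppose that $B$ takes a negative value. We construct a nonzero solution of (\ref{pencil}) with $\re\lambda\ge0$ and $\lambda\ne0$. By the part of Theorem \ref{criterion} already proved, it is a growing mode.

\subsection{Splitting of the energy}

Let $\mathcal{H}\supset H_a$ be the Hilbert space of functions on $(a,\infty)$ that vanish at infinity and have $[X]^2=\int rN|X'|^2dr<\infty$. Choose $R$ so that $rN\ge(1-\eta/2)r^4$ for $r\ge R$, and write
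\begin{equation}
B=B_++K,\qquad B_+(X,X)=[X]^2+m^2\int_R^\infty\sigma r^2|X|^2dr .
\end{equation}
By (\ref{hardy}), $c[X]^2\le B_+(X,X)\le C[X]^2$.

For $[X]\le1$, Cauchy-Schwarz and (\ref{variations}) give
\begin{equation}\label{logbound}
Y\le C\left(1+|\log(r-a)|\right)^{1/2}\qquad(a<r\le a+1).
\end{equation}
At infinity they give $X=O(r^{-3/2})$, $\delta\sigma=O(r^{-3})$ and $\delta\Q,\delta W=O(r^{-1})$, uniformly in $X$.

If $X_n\rightharpoonup X$ in $\mathcal{H}$, all these quantities converge pointwise for $r>a$. Dominated convergence then applies to each term of $K$ except the one containing $\phi$. In that term, $r^2\phi X_n/\sqrt{rN}$ converges strongly in $L^2$ and $\sqrt{rN}X_n'$ converges weakly. Hence $K(X_n,X_n)\to K(X,X)$.

\subsection{Regularized problem}

Fix $\epsilon>0$ so small that $B_\epsilon=B+\epsilon\langle\cdot,\cdot\rangle$ is negative on some vector. Take increasing finite dimensional subspaces $H^{(n)}$ that contain this vector and have dense union in $H_a$. The form $S_n=S-\frac1n\langle\cdot,\cdot\rangle$ has negative definite real part. So the equations $S_n(\dot X,Z)=B_\epsilon(X,Z)$, $Z\in H^{(n)}$, define a linear flow on $H^{(n)}$, along which
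\begin{equation}
\frac{d}{dv}B_\epsilon(X,X)=2\re S_n(\dot X,\dot X)\le0 .
\end{equation}
We now use the classical Lyapunov argument. An orbit that starts with negative energy cannot tend to zero. The flow therefore has an eigenvalue $\lambda_n$ with $\re\lambda_n\ge0$, and we take an eigenvector with $\|X_n\|_a=1$. It satisfies $B_\epsilon(X_n,X_n)\le0$. This is immediate if $\lambda_n=0$, and otherwise follows from $(\re\lambda_n)B_\epsilon(X_n,X_n)=|\lambda_n|^2\re S_n(X_n,X_n)<0$.

It follows that $K(X_n,X_n)\le-\epsilon$. A weak limit $X_\epsilon$ of a subsequence is therefore nonzero, and $B_\epsilon(X_\epsilon,X_\epsilon)\le0$.

If $\lambda_n$ were unbounded, division by $\lambda_n$ would give $S(X_\epsilon,\cdot)=0$. Then $rX_\epsilon$ would be a nonzero constant, which is impossible in $\mathcal{H}$. So a subsequence of $\lambda_n$ converges to some $\lambda_\epsilon$ with $\re\lambda_\epsilon\ge0$, and
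\begin{equation}\label{reg}
B(X_\epsilon,Z)+\epsilon\langle X_\epsilon,Z\rangle=\lambda_\epsilon S(X_\epsilon,Z)\qquad\text{for all }Z\in H_a .
\end{equation}

\subsection{Removing the regularization}

Rescale so that $[X_\epsilon]=1$. Then $K(X_\epsilon,X_\epsilon)\le-c$, so along a sequence $\epsilon\to0$ there is a nonzero weak limit $X$ in $\mathcal{H}$. Testing (\ref{reg}) with $Z\in C_c^\infty(a,\infty)$ shows, as before, that $\lambda_\epsilon$ is bounded. We may assume $\lambda_\epsilon\to\lambda$.

By (\ref{redshift}) and (\ref{logbound}), $|X_\epsilon'|$ is bounded near the horizon by a fixed square integrable function. So $X_\epsilon$ is bounded in $H_a$ and converges weakly to $X$ there. Hence $X$ solves (\ref{pencil}).

It remains to exclude $\lambda=0$. In that case $X\in\ker B$, and (\ref{reg}) gives
\begin{equation}
\epsilon\langle X_\epsilon,Z\rangle=\lambda_\epsilon S(X_\epsilon,Z)\qquad\text{for all }Z\in\ker B .
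\end{equation}
The choice $Z=X$ shows that $\lambda_\epsilon\ne0$ for small $\epsilon$, and that $\epsilon/\lambda_\epsilon\to\nu=S(X,X)/\|X\|_a^2$. Therefore $\re\nu\ge0$, which forces $X(a)=0$. Moreover $S(X,Z)=\nu\langle X,Z\rangle$ for all $Z\in\ker B$.

By Lemma \ref{horizon}, an element of $\ker B$ that vanishes at $a$ is determined by the number $\delta\Q(a)$. These elements thus form a space of dimension at most one, which is invariant under complex conjugation. So $X$ is a multiple of a real vector, and $S(X,X)=-a^2|X(a)|^2=0$. Hence $\nu=0$.

Phase invariance gives $J\psi\in\ker B$, so $S(X,J\psi)=0$. On the other hand, integrating by parts in (\ref{variations}) with $X(a)=0$ gives
\begin{equation}
\delta\Q(a)=-4q\int_a^\infty rJ\psi\cdot(rX)'\,dr=-2q\,S(X,J\psi).
\end{equation}
Thus $\delta\Q(a)=0$, and Lemma \ref{horizon} gives $X\equiv0$, a contradiction. Therefore $\lambda\ne0$, which completes the proof of Theorem \ref{criterion}.

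\end{document}
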